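\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Systems of imprimitivity for\\ quaternionic groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

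\begin{document}
\maketitle

\begin{abstract}
We determine the systems of imprimitivity of the irreducible quaternionic reflection groups of every rank, and of all finite irreducible quaternionic groups of rank two. For an arbitrary finite irreducible subgroup of $\U_n(\HH)$ we show that the systems form a compact space with at most $n^{\frac23\log_2n+O(1)}$ components, and that the constant $\frac23$ is best possible. When $n$ is a power of $2$ we find the exact maximum of the number of isolated systems with a given number of blocks. It is attained by an extraspecial $2$-group and by no other group.
\end{abstract}

\section{Introduction}

Cohen's classification \cite{cohen80} of the finite quaternionic reflection groups, published in 1980, labels an imprimitive group by data read off from a system of imprimitivity. A group with several systems may therefore have several labels. Taylor \cite{taylor} determined the rank two reflection groups with more than one system, and found primitive complex reflection groups that acquire infinitely many systems over the quaternions. Waldron \cite{waldron} then gave equations for the systems of any rank two group and solved them for all real, complex and quaternionic reflection groups of rank two. A corrected classification in all ranks has since been verified formally \cite{thiel}.

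These determinations are confined to rank two and to groups generated by reflections. We remove both restrictions. The main results are Theorems \ref{thm:two}, \ref{thm:refl}, \ref{thm:bound} and \ref{thm:exact}. For a finite irreducible group $G\subset\U_n(\HH)$ they say the following.
\begin{enumerate}[\enspace(i)]
\item If $n=2$, the space of systems of $G$ is one of the ten in Table \ref{tbl}.
\item If $n\ge3$ and $G$ is a reflection group, it has at most one system, except that the Shephard--Todd groups $G(3,3,3)$ and $G(2,2,4)$ have four and three.
\item For every $n$, the systems with $m$ blocks form at most
$m^c\,(n^2/m^{3/2})^{\log_2m}$ connected components, where $c$ is an absolute constant. When $n$ and $m$ are powers of $2$, this is sharp apart from the factor $m^c$.
\item If $n=2^h$ and $1\le r\le h$, the number of isolated systems with $2^r$ blocks is at most
\[
 \prod_{t=0}^{r-1}\frac{(2^{h-t}-1)(2^{h-t+1}+1)}{2^{r-t}-1},
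\]
with equality if and only if $G$ is the extraspecial group $2^{1+2(h+1)}_-$.
\end{enumerate}
If $G$ has only finitely many systems, as is always the case when $G$ is not of complex type, then (iii) and (iv) count all of them. The group with five systems in Taylor's Table 3 is the case $h=r=1$ of (iv). We do not find the exact maximum when $n$ is not a power of $2$.

Korhonen and Li \cite{KL} studied non-uniqueness of systems for linear groups that are wreath products. For transitive permutation groups, Lucchini, Moscatiello and Spiga \cite{LMS} bounded the number of maximal systems; further bounds are collected in \cite[\S9]{AGP}. Those bounds do not apply directly here, because the systems of a linear group need not have a common refinement. As in \cite{LMS}, however, we sort maximal subgroups by their cores and use a theorem of Liebeck, Pyber and Shalev \cite{LPS}. Results (iii) and (iv) depend on the classification of finite simple groups, through \cite{guralnick,GH,LPS}.

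\section{Notation}\label{sec:notation}

Let $V=\HH^n$ be the left $\HH$-space of row vectors, with standard basis $e_1,\dots,e_n$ and inner product $(u\mid v)=\sum u_a\overline{v}_a$. Matrices act on the right and form the real algebra $\cA=M_n(\HH)$ of dimension $4n^2$. We write $x^*$ for the conjugate transpose of $x$. The hermitian matrices form a space of dimension $2n^2-n$, and for $n\ge2$ they generate $\cA$. The group of unit quaternions is $\sS^3$, and logarithms are to base $2$. Our names for reflection groups are those of \cite{taylor}; in particular $\ST(\dots)$ is a Shephard--Todd group regarded as a quaternionic group.

Throughout, $G$ is a finite irreducible subgroup of $\U_n(\HH)$. It acts on $\cA$ by $x^g=g^{-1}xg$, and $\cA^N$ denotes the centraliser of a subgroup $N$. By Schur's lemma $E=\cA^G$ is isomorphic to $\R$, $\C$ or $\HH$. Its hermitian elements are the real scalars, so its non-zero elements are real multiples of unitary matrices. If $E=\R$, then $G$ is \emph{proper}. Otherwise $E$ contains a conjugate of $iI$, so $G$ is conjugate to a subgroup of $\U_n(\C)$ and is of \emph{complex type}.

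A \emph{system} (of imprimitivity) is a set $\Sigma$ of $m\ge2$ non-zero subspaces, its \emph{blocks}, which are permuted by $G$ and whose direct sum is $V$. The group $G$ is transitive on the blocks, the stabiliser $G_U$ of a block $U$ is irreducible on $U$, and $V$ is induced from $U$. The blocks are orthogonal, since the invariant inner product is unique up to a scalar. Let $p_U\in\cA$ be the orthogonal projection onto $U$.

\begin{defn}
The set of systems with $m$ blocks is $\cS_m(G)$, topologised by means of the projections $p_U$, and $\cS(G)$ is the disjoint union of these spaces for $m\ge2$. For use in inductions, $\cS_1(G)$ has the single element $\{V\}$. A system is \emph{maximal} if $G$ permutes its blocks primitively.
\end{defn}

If $W$ is a block of a system $\Pi$ with $b$ blocks, then the elements of $\cS_m(G)$ that refine $\Pi$ correspond, by restriction, to the systems with $m/b$ blocks for the group induced by $G_W$ on $W$.

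\begin{lemma}\label{lem:herm}
If $\cB$ is a $*$-subalgebra of $\cA$, its hermitian part has dimension at most $\frac12(\dim\cB+n)$.
\end{lemma}

\begin{proof}
The algebra $\cB$ is a direct sum of algebras $M_a(\R)$, $M_a(\C)$ and $M_a(\HH)$, with $\sum a\le n$. Their hermitian parts have dimensions $\frac12(a^2+a)$, $a^2$ and $2a^2-a$.
\end{proof}

\begin{lemma}\label{lem:dim}
Suppose that $N\trianglelefteq G$ has orbits of length $a$ on a system $\Sigma$. Then $\dim\cA^N\le4n^2/a$, and equality implies $N_U\subseteq\{\pm I\}$ for $U\in\Sigma$. If $G$ and all the $p_U$ lie in $M_n(\C)$, then $\dim_\C M_n(\C)^N\le n^2/a$.
\end{lemma}

\begin{proof}
The summands of $\cA=\bigoplus_Up_U\cA$ have equal dimension and $N$ permutes them in orbits of length $a$. This proves the first inequality, and the same argument applies to $M_n(\C)$. If equality holds, each $g\in N_U$ centralises $p_U\cA$. Then $p_Uxy=p_Uxy^g$ for all $x,y\in\cA$. Since $\cA$ is simple, $y^g=y$ for all $y$ and so $g=\pm I$.
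\end{proof}

A \emph{sign character} is a homomorphism $\eps:G\to\{\pm1\}$. Put
\[
 \cA_\eps=\{\,x\in\cA\mid x^g=\eps(g)x\text{ for all }g\in G\,\}.
\]
If $0\ne x\in\cA_\eps$, then $xx^*$ is a positive scalar and $\cA_\eps=Ex$. Therefore
$X=X(G)=\{\,\eps\mid\cA_\eps\ne0\,\}$ is a group. If $\Phi=\bigcap_{\eps\in X}\ker\eps$, then
$\cA^\Phi=\bigoplus_{\eps\in X}\cA_\eps$.

A system with two blocks is the set of eigenspaces of a hermitian involution $v\in\cA_\eps$ with $\eps\ne1$, and it determines $v$ up to sign. For any system $\Sigma$, let $X_\Sigma$ be the group of sign characters that are trivial on the stabiliser of a block. Its non-trivial elements correspond to the systems with two blocks that $\Sigma$ refines. Thus $X_\Sigma\subseteq X$, and $\Phi$ has exactly $|X_\Sigma|$ orbits on $\Sigma$.

If $G$ is proper and $\eps\in X$, then $\cA_\eps$ is spanned by a unitary matrix $v_\eps$ with $v_\eps^*=\pm v_\eps$. We call $\eps$ \emph{singular} if $v_\eps$ is hermitian. In this case the systems with two blocks correspond to the non-trivial singular characters.

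\section{The space of systems}

\begin{thm}\label{thm:space}
The space $\cS(G)$ has finitely many connected components, and they are the orbits of $E^\times$. Two systems lie in the same component if and only if they have blocks with the same stabiliser $K$ that are isomorphic as $\HH K$-modules. The component of a system with block $U$ is a compact manifold of dimension
\[
 \dim E-\dim\End_{\HH G_U}(U).
\]
In particular, a proper group has finitely many systems.
\end{thm}

\begin{proof}
An element $x\in E^\times$ takes systems to systems and restricts to a $G_U$-isomorphism $U\to Ux$. Conversely, a $K$-isomorphism between two blocks with stabiliser $K$ induces a $G$-automorphism of $V$ carrying one system to the other. There are finitely many subgroups $K$, each with finitely many irreducible modules, and so there are finitely many orbits. The group $E^\times/\R^\times$ is compact and connected. Hence the orbits are compact connected manifolds, and they are the components.

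The elements of $E$ that preserve $U$ form an algebra $E_U$, which restriction identifies with $\End_{\HH G_U}(U)$. The group $E_U^\times$ has finite index in the stabiliser of the system, and this gives the dimension.
\end{proof}

Thus a system is an \emph{isolated} point of $\cS(G)$ if and only if $E_U=E$, that is, if and only if its projections commute with $E$. Suppose that an isolated system refines $\Pi$, and that $U\subseteq W\in\Pi$. Since $E_U\subseteq E_W\subseteq E$, both $\Pi$ and the restricted system on $W$ are isolated. Also, if $G$ is proper, so is the group induced by $G_W$ on any block $W$.

\begin{cor}
Suppose that $G\subset\U_n(\C)$ has character $\chi$. Then $\cS(G)$ is infinite if and only if either $\chi+\overline\chi$ is induced from an irreducible character of symplectic type, or $\chi$ is real-valued and induced from an irreducible character that is not real-valued.
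\end{cor}

\begin{proof}
An irreducible $\HH K$-module is determined by its complex character. This is $\psi$, $\psi+\overline\psi$ or $2\psi$, where $\psi$ is irreducible and, respectively, symplectic, non-real or orthogonal. The corresponding endomorphism algebras are $\R$, $\C$ and $\HH$. The character of $V$ is $\chi+\overline\chi$, so the two conditions describe the cases $E_U=\R\ne E$ and $(E_U,E)\simeq(\C,\HH)$.
\end{proof}

\section{The irreducible groups of rank two}

Let $n=2$ and let $Y$ be the five-dimensional space of hermitian matrices of trace $0$. For $y\in Y$ we have $y^2=\|y\|^2I$, where $\|\cdot\|$ is an invariant Euclidean norm. The action on $Y$ is the classical double cover $\U_2(\HH)\to\mathrm{SO}(5)$, which is also used in \cite[\S3]{thiel}. Put
\[
 d=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
 \Gamma=\{\,\xi w\mid\xi\in\sS^3,\ w\in\langle d,s\rangle\,\}.
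\]

\begin{thm}\label{thm:two}
Let $G$ be a finite irreducible subgroup of $\U_2(\HH)$.
\begin{enumerate}[\enspace(i)]
\item The space $\cS(G)$ is the disjoint union of the real projective spaces of the $Y_\eps=Y\cap\cA_\eps$. It is one of the ten spaces in Table \ref{tbl}.
\item There is more than one system if and only if $G$ is conjugate to a subgroup of $\Gamma$.
\item Suppose that $G\subset\Gamma$, and define sign characters $\alpha,\beta$ by $d^g=\alpha(g)d$ and $s^g=\beta(g)s$. Then $Y_\eps$ is spanned by $d$ if $\eps=\alpha$, by $s$ if $\eps=\beta$, and by the matrices $\theta ds$, where $\theta$ is a pure quaternion such that $\xi^{-1}\theta\xi=(\alpha\beta\eps)(g)\,\theta$ for all $g=\xi w\in G$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Taking eigenspaces identifies the lines of $Y$ with the pairs of orthogonal lines of $V$. The systems are therefore the $G$-invariant lines of $Y$. By irreducibility $Y_1=0$.

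The orthogonal complement of $\sum Y_\eps$ contains no invariant line, so $\sum\dim Y_\eps\ne4$. If the sum is $5$, then $\prod\eps^{\dim Y_\eps}=1$, because $G$ acts on $Y$ with determinant $1$. In that case it is impossible for exactly one $Y_\eps$ to have odd dimension. This leaves the partitions in Table \ref{tbl}.

(ii) If there are two invariant lines, then there are two orthogonal ones. They are spanned by anticommuting hermitian involutions $d'$ and $s'$. Choose a unit vector $u$ with $ud'=u$. In the orthonormal basis $u,us'$ these involutions become $d$ and $s$. A unitary matrix that preserves $\R d$ and $\R s$ is the product of an element of $\langle d,s\rangle$ and a matrix centralising $d$ and $s$; the latter is $\xi I$ with $\xi\in\sS^3$. Conversely, $\Gamma$ preserves $\R d$ and $\R s$.

(iii) We have $Y=\R d\oplus\R s\oplus\{\,\theta ds\mid\overline\theta=-\theta\,\}$ and $(\theta ds)^g=(\alpha\beta)(g)\,\xi^{-1}\theta\xi\,ds$.
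\end{proof}

\begin{table}[ht]
\caption{The spaces of systems of the finite irreducible groups of rank two}\label{tbl}
\medskip
\centering
\begin{tabular}{lll}
non-zero $\dim Y_\eps$&$\cS(G)$&example\\
\toprule
none&empty&$\ST(4)$\\
$1$&one point&$G(\mathcal T,\mathcal T,\id)$\\
$1,1$&two points&$G(\mathcal O,\mathcal C_2,\id)$\\
$1,1,1$&three points&$G(\mathcal D_3,\mathcal C_2,\psi_1)$\\
$1,1,1,1,1$&five points&$G(\mathcal D_2,\mathcal C_2,\psi_1)$\\
\midrule
$2$&a circle&$\ST(12)$\\
$2,1$&a circle and a point&$\ST(6,3,2)$\\
$2,1,1,1$&a circle and three points&$\ST(4,2,2)$\\
\midrule
$3$&a projective plane&$\ST(3,3,2)$\\
$3,1,1$&a projective plane and two points&$\ST(2,1,2)$\\
\bottomrule
\end{tabular}
\end{table}

The examples in the table come from \cite{taylor,waldron}. They show that all ten spaces occur, and occur already for reflection groups.

\section{The reflection groups of rank at least three}

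Let $K$ and $H$ be finite subgroups of $\sS^3$ with $[K,K]\subseteq H\subseteq K$. The group $G_n(K,H)$ consists of the monomial matrices whose non-zero entries lie in $K$ and have product in $H$. For $n\ge3$, every imprimitive irreducible reflection group is conjugate to some $G_n(K,H)$ with $K\ne\id$; see \cite[Theorem 2.9]{cohen80} and \cite[Theorem 2.1]{thiel}. Its systems consist of lines. The two exceptions in the next theorem are known from the complex theory \cite[Chapter 2]{LT}. The theorem shows that no further groups or systems appear over $\HH$.

\begin{thm}\label{thm:refl}
An irreducible quaternionic reflection group of rank $n\ge3$ has more than one system if and only if it is conjugate to $\ST(3,3,3)$ or $\ST(2,2,4)$. These groups have four and three systems, respectively.
\end{thm}

\begin{proof}
Let $G=G_n(K,H)$ and $\ell=|K|\ge2$. Let $u$ be a unit vector spanning a block of a system other than the standard one. Distinct systems have no block in common, so $u$ is not a multiple of any $e_a$.

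Suppose that $g\in G$ is a reflection with unit root $x$, where $xg=\xi x$, and put $t=|(u\mid x)|^2$. Then $(ug\mid u)=1-t+t\xi'$, where $\xi'\ne1$ is a conjugate of $\xi$. This quaternion has absolute value $0$ or $1$, and hence $t\in\{0,\frac12,1\}$. Using the reflections with roots $e_a-\zeta e_b$ we obtain
\[
 |u_a-u_b\zeta|^2\in\{0,1,2\}\qquad(a\ne b,\ \zeta\in K).
\]
If some $u_b$ were $0$, every $|u_a|$ would be $0$ or $1$, contrary to the choice of $u$. So all coordinates are non-zero. Since $n\ge3$, we have $|u_a|^2+|u_b|^2<1$, and the value $2$ does not occur.

The elements of $K$ sum to $0$, so the mean of $|u_a-u_b\zeta|^2$ over $\zeta\in K$ is $|u_a|^2+|u_b|^2$. Therefore $u_a=u_b\zeta$ for some $\zeta\in K$, which is necessarily unique, and the mean is $1-1/\ell$. It follows that $|u_a|^2=1/n$ for all $a$ and that $2/n=1-1/\ell$. Thus $(n,\ell)$ is $(3,3)$ or $(4,2)$. Moreover $H=\id$, since otherwise $e_1$ is a root and $t=1/n$.

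In both cases $u$ is a multiple of a vector $(1,\zeta_2,\dots,\zeta_n)$ with entries in $K$. The lines for which $\zeta_2\cdots\zeta_n$ has a given value are $n$ in number and pairwise orthogonal. They are permuted by $G$ because $\ell$ divides $n$. So there are exactly $\ell$ systems besides the standard one.
\end{proof}

\section{An upper bound in every rank}\label{sec:bound}

We count systems by first choosing a maximal system and then restricting to one of its blocks. The next lemma limits the first choice when that choice makes little progress.

\begin{lemma}\label{lem:step}
Fix $G$ and a divisor $m\ge2$ of $n$. There are $G$-invariant $*$-subalgebras $\cB_b$ of $\cA$, for $b\ge2$, with the following properties.
\begin{enumerate}[\enspace(i)]
\item If $b\le4$, then $\dim\cB_b\le4n^2b/m$. If $b\ge5$, then $\cB_b=\cA$.
\item Every system with $m$ blocks refines a maximal system with $b$ blocks, for some $b$, whose projections lie in $\cB_b$.
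\end{enumerate}
\end{lemma}

\begin{proof}
Fix a chief series of $G$. The algebras $\cA^N$, for $N$ in the series, form a chain whose smallest member is $E$. For $b\le4$ let $\cB_b$ be the largest member of dimension at most $4n^2b/m$.

Let $K$ be the stabiliser of a block of $\Sigma\in\cS_m(G)$. Let $L/N$ be the factor of the series such that $L$ is transitive on $\Sigma$ and $N$ is not. Choose a maximal subgroup $M\supseteq KN$, of index $b$. It defines a maximal system $\Pi$ refined by $\Sigma$, and $L/N$ is transitive on $\Pi$.

Suppose that $b\le4$. Since $\Sym(4)$ is soluble, $L/N$ is abelian. Then $KN/N$ is a proper supplement to an abelian minimal normal subgroup of $G/N$, so it is maximal and $M=KN$. Thus the orbits of $N$ on $\Sigma$ have length $m/b$. By Lemma \ref{lem:dim} we have $\cA^N\subseteq\cB_b$, and the projections of $\Pi$ lie in $\cA^N$.
\end{proof}

Let $\kappa(b)$ be the largest number of conjugacy classes of core-free maximal subgroups of index $b$ in a finite group. There is an absolute constant $c_0$ such that every finite group has at most $c_0b^{3/2}$ core-free maximal subgroups of index $b$. This is \cite[Theorem 1.4]{LPS} with the remark following it; see also \cite[\S2]{LMS}. In particular $\kappa(b)\le c_0b^{3/2}$.

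\begin{lemma}\label{lem:count}
Let $\cB$ be a $G$-invariant $*$-subalgebra of $\cA$ whose hermitian part has dimension $D$. The maximal systems with $b$ blocks whose projections lie in $\cB$ meet at most $\kappa(b)\,bD/(b-1)$ components of $\cS(G)$. If $b$ is $4$ or $8$, they meet at most $\kappa(b)\,bD/(b-1)^2$ components.
\end{lemma}

\begin{proof}
For $N\trianglelefteq G$, let $D_N$ be the dimension of the sum of the irreducible $\R G$-submodules of the hermitian part of $\cB$ whose kernel is exactly $N$. Then $\sum_ND_N\le D$.

Consider the systems in question on which $G$ acts with a given kernel $N$. For such a system, the matrices $p_U-b^{-1}I$ span a module of dimension $b-1$. A normal subgroup properly containing $N$ is transitive on the blocks, so it fixes no non-zero vector of this module. Hence every irreducible constituent has kernel $N$, and $D_N\ge b-1$.

The block stabilisers fall into at most $\kappa(b)$ conjugacy classes. Choose a stabiliser $M$ whose class accounts for the largest number of components, say $t$. By Theorem \ref{thm:space}, systems from these components have blocks $U_1,\dots,U_t$ that are pairwise non-isomorphic irreducible $\HH M$-modules. These blocks are orthogonal and have dimension $n/b$, so $t\le b$. Thus $N$ accounts for at most $\kappa(b)t\le\kappa(b)\,bD_N/(b-1)$ components.

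Primitive groups of degree $4$ and $8$ are $2$-transitive. In these cases the module of dimension $b-1$ is irreducible, and $M$ fixes a one-dimensional subspace of it. The matrices $p_{U_a}-b^{-1}I$ lie in the corresponding isotypic component and are fixed by $M$. They span a space of dimension at least $\min(t,b-1)\ge t(b-1)/b$. Therefore $D_N\ge t(b-1)^2/b$.

Summing over $N$ proves both bounds.
\end{proof}

\begin{thm}\label{thm:bound}
There is an absolute constant $c$ such that, for every finite irreducible $G\subset\U_n(\HH)$ and every divisor $m$ of $n$, the space $\cS_m(G)$ has at most $m^cF(n,m)$ components, where
\[
 F(n,m)=\bigl(n^2/m^{3/2}\bigr)^{\log m}.
\]
Consequently $\cS(G)$ has at most $n^{\frac23\log n+c+1}$ components.
\end{thm}

\begin{proof}
Choose $c$ so that $64c_0\sum_{b\ge2}b^{3/2-c}\le1$. We use induction on $m$, the case $m=1$ being trivial.

Let $b\ge2$ divide $m$, and put $\beta=\log b$ and $w=\log(n^2/m)$, so that $\beta\le w$. Then
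\[
 Q_b:=\frac{F(n,m)}{F(n/b,m/b)}=2^{\beta w-\beta^2/2},
\]
and the exponent increases with $\beta$ in this range. Hence $Q_b\ge n^2/2m$ always, and $Q_b\ge n^4/4m^2\ge n^2/4$ when $b\ge4$. In every case the algebra $\cB_b$ of Lemma \ref{lem:step} has dimension at most $32Q_b$. By Lemma \ref{lem:count}, the maximal systems with $b$ blocks and projections in $\cB_b$ meet at most $64c_0b^{3/2}Q_b$ components.

Choose a system $\Pi$ in each of these components, and a block $W$ of $\Pi$. By Lemma \ref{lem:step} and Theorem \ref{thm:space}, every component of $\cS_m(G)$ contains a refinement of one of the chosen systems. Two refinements of $\Pi$ lie in the same component if their restrictions to $W$ do. By induction, the number of components of $\cS_m(G)$ is therefore at most
\[
 \sum_{b\mid m,\ b\ge2}64c_0b^{3/2}Q_b\,(m/b)^cF(n/b,m/b)\le m^cF(n,m).
\]
The last assertion follows from
\begin{equation}\label{eq:square}
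 \log F(n,m)=\tfrac23(\log n)^2-\tfrac32\bigl(\log m-\tfrac23\log n\bigr)^2.\qedhere
\end{equation}
\end{proof}

\section{The extremal groups}

In this section $n=2^h$, so the number of blocks in a system is a power of $2$. For powers $m$ of $2$ define $f(n,1)=1$, $f(n,m)=0$ if $m>n$, and
\[
 f(n,m)=\frac{(n-1)(2n+1)}{m-1}\,f(n/2,m/2)\qquad(2\le m\le n).
\]
This is the product displayed in the introduction.

\begin{defn}
Let $\cP_n\subset\U_n(\HH)$ be the group generated by $iI$, $jI$ and the Kronecker products of $h$ matrices from the dihedral group $\langle d,s\rangle$.
\end{defn}

This is the extraspecial group $2^{1+2(h+1)}_-$. It is irreducible and proper, its elements form a basis of $\cA$ up to sign, and $\cP_2=G(\mathcal D_2,\mathcal C_2,\psi_1)$. Squaring makes $\cP_n/\{\pm I\}$ an elliptic quadratic space of dimension $2h+2$ over $\mathbb F_2$, whose singular vectors come from the hermitian elements of $\cP_n$.

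There are $(n-1)(2n+1)$ non-zero singular vectors $x$, and each $x^\perp/x$ is again elliptic. Hence there are $f(n,m)$ totally singular subspaces of order $m$. The common eigenspaces of such a subspace form a system with $m$ blocks, and distinct subspaces give distinct systems. The construction is standard; compare \cite{CHRSS}.

\begin{thm}\label{thm:exact}
Let $2\le m\le n$ be powers of $2$. A finite irreducible subgroup of $\U_n(\HH)$ has at most $f(n,m)$ isolated systems with $m$ blocks. Equality holds if and only if the group is conjugate to $\cP_n$.
\end{thm}

We have just seen that $\cP_n$ has at least $f(n,m)$ such systems. The rest is proved by induction on $n$, and until the end of the proof we assume the theorem for smaller ranks. Put
\[
 B=2n^2/m,\qquad f_t=f(n/2^t,m/2^t).
\]
Then $B\ge2n\ge2m$. Since $(n-1)/(m-1)\ge n/m$, we have
\begin{equation}\label{eq:ratio}
 f_t\ge(B/2^t+1)f_{t+1}\qquad(2^t<m).
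\end{equation}
By induction, a system with $2^t$ blocks, where $t\ge1$, has at most $f_t$ isolated refinements with $m$ blocks.

\subsection{Proper $2$-groups}

\begin{lemma}\label{lem:2group}
Theorem \ref{thm:exact} holds for proper $2$-groups.
\end{lemma}

\begin{proof}
The complexification of $G$ is irreducible of degree $2n\ge4$, so $G$ has no cyclic subgroup of index at most $2$. Hence $G$ has a normal four-subgroup \cite[Theorem 5.4.10]{gorenstein}. The centre of $G$ is $\{\pm I\}$, so this subgroup is $\{\pm I,\pm v\}$, where $v$ is a hermitian involution. The eigenspaces $V_+$ and $V_-$ of $v$ form a system; let $G_+$ be the stabiliser of $V_+$. Every $\Sigma\in\cS_m(G)$ is of one of three types.

\smallskip
(a) \emph{The involution $v$ is scalar on each block.} Then $\Sigma$ refines $\{V_+,V_-\}$. There are at most $f_1$ such systems.

\smallskip
(b) \emph{It fixes each block but is scalar on none.} The subspaces $U\cap V_\pm$ form a system of type (a) with $2m$ blocks. Fix a block $U_+\subseteq V_+$ of the latter system. Then $\Sigma$ is determined by the block $U_-\subseteq V_-$ for which $U_+\oplus U_-\in\Sigma$. There are at most $mf(n/2,m)$ such systems. This count is also valid for $m=1$.

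\smallskip
(c) \emph{It fixes no block.} The subspaces $U\oplus Uv$ form an element of $\cS_{m/2}(G)$ of type (b), for which there are at most $\frac12mf_1$ choices. If $W$ is one of its blocks, then $\Sigma$ is determined by a pair $\pm w$ of hermitian involutions of $W$. These anticommute with $v$ and are eigenvectors for $G_W$. Since $G_W$ is proper on $W$, different pairs belong to different sign characters and are linearly independent. The hermitian operators on $W$ that anticommute with $v$ form a space of dimension $4n^2/m^2$. So there are at most $Bf_1$ systems of this type.

\smallskip
With $u=n/m$ we have $f(n/2,m)=f_1(u-1)(2u+1)/(m-1)$ and $B=2u^2m$. Hence the total is at most
\[
 (B+1)f_1+mf(n/2,m)=\frac{2n^2-n-1}{m-1}\,f_1=f(n,m).
\]

Suppose that equality holds. It suffices to prove that $g^2=\pm I$ for all $g\in G$. For then $G$ is extraspecial with a faithful symplectic irreducible representation of degree $2n$, and so it is conjugate to $\cP_n$.

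If $m=2$, the $2n^2-n-1$ involutions $v_\eps$ that define the systems span the hermitian matrices of trace $0$. They commute with $g^2$, and so $g^2=\pm I$.

Let $m\ge4$. By equality in (a) and induction, $G_+$ induces a copy of $\cP_{n/2}$ on $V_+$, and hence also on $V_-$. Let $\Theta$ be any system with $m/2$ blocks for $G_+$ on $V_+$, and let $U\in\Theta$. By equality in (c), for \emph{every} $G$-image $U'\subseteq V_-$ of $U$ the sum $W=U\oplus U'$ is a block of a system. Moreover the involutions $w$ span the hermitian operators on $W$ that anticommute with $v$.

If $g\notin G_+$, take $U'=Ug$. The blocks $W$ and $Wg$ have non-zero intersection, so they are equal and $Ug^2=U$. As $\Theta$ and $U$ vary, the projections $p_U$ span the hermitian operators on $V_+$, because every singular vector for $\cP_{n/2}$ lies in a totally singular subspace of order $m/2$. Therefore $g^2$ is $\pm1$ on $V_+$. It commutes with $g$, so $g^2=\pm I$.

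If $g\in G_+$, then $g^2$ is $\pm1$ on each of $V_+$ and $V_-$. In the quadratic space of $\cP_{n/2}$, every vector is orthogonal to a totally singular subspace of order $n/2$. So we may choose $\Theta$ and $U$ such that $Ug=U$. Then $g\in G_W$, and $g^2$ commutes with an involution $w$ that interchanges $U$ and $U'$. Thus the two signs agree.
\end{proof}

\subsection{Systems that refine no system with two blocks}

\begin{lemma}\label{lem:kappa}
We have $\kappa(4)=1$ and $\kappa(2^e)\le2^{e/2}$ for all $e\ge1$.
\end{lemma}

\begin{proof}
The first assertion is a check in $\Alt(4)$ and $\Sym(4)$. For the second, let $M$ be a core-free maximal subgroup of index $2^e$ in a finite group $L$. Let $S$ be a minimal normal subgroup of $L$, so that $L=SM$.

If $S$ is abelian, it is a faithful irreducible $M$-module of order $2^e$, and the core-free maximal subgroups are the complements to $S$. They form $|H^1(M,S)|$ classes. Guralnick and Hoffman \cite{GH} proved that $\dim H^1(M,S)\le\frac12\dim S$ for every faithful irreducible module.

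Otherwise $S=T_1\times\dots\times T_t$, where the $T_a$ are non-abelian simple groups permuted transitively by $M$. Each $M\cap T_a$ is a proper subgroup of $T_a$ whose index is a power of $2$. By Guralnick's theorem \cite{guralnick}, either $T_a$ is an alternating group of $2$-power degree and the subgroup is a point stabiliser, or $T_a=\mathrm{PSL}_2(q)$ with $q+1$ a power of $2$ and the subgroup is a Borel subgroup. In both cases the subgroup is self-normalising and unique up to conjugacy. Hence $M\cap S=\prod(M\cap T_a)$ is unique up to conjugacy, and so is $M=N_L(M\cap S)$.
\end{proof}

\begin{lemma}\label{lem:big}
For any $G$, fewer than $(B/4+2)f_1$ isolated systems $\Sigma\in\cS_m(G)$ have $X_\Sigma=\id$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:step}, such a system refines an isolated maximal system with $b=2^e\ge4$ blocks whose projections lie in $\cB_b$. Let $\mu_e$ be the number of these maximal systems. The number we have to bound is at most $\sum\mu_ef_e$, summed over $4\le2^e\le m$. We apply Lemmas \ref{lem:count} and \ref{lem:kappa} together with \eqref{eq:ratio}.

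For $b=4$, Lemma \ref{lem:herm} gives $D\le4B+n/2\le17B/4$. Thus $\mu_2\le17B/9$, while $f_2<2f_1/B$. Therefore
\[
 \mu_2f_2<\tfrac{34}9f_1<3.8f_1.
\]
For $b\ge8$ we use $D<2n^2\le B^2/2$. As $\kappa(8)\le2$, we have $\mu_3\le8B^2/49$, while $f_3<8f_1/B^2$. Therefore
\[
 \mu_3f_3<\tfrac{64}{49}f_1<1.4f_1.
\]
For $e\ge4$ we have $\mu_e\le\frac8{15}2^{e/2}B^2$. Each factor $B/2^t+1$ in \eqref{eq:ratio} is at least $5$, so $f_e<8\cdot5^{3-e}f_1/B^2$. Therefore
\[
 \sum_{e\ge4}\mu_ef_e<\frac{256}{75}\Bigl(1-\frac{\sqrt2}5\Bigr)^{-1}f_1<4.8f_1.
\]
The sum is empty for $m=2$. It is less than $4f_1$, $6f_1$ and $10f_1$ for $m=4$, $m=8$ and $m\ge16$, respectively. Since $B/4+2\ge m/2+2$, the lemma follows.
\end{proof}

\subsection{The remaining groups}

Suppose that $G$ is proper and not a $2$-group, and let $\Sigma\in\cS_m(G)$. The orbits of $\Phi$ on $\Sigma$ have length $m/|X_\Sigma|$, and so Lemma \ref{lem:dim} gives $|X|=\dim\cA^\Phi\le2B|X_\Sigma|$. Equality would make $\Phi$, and hence $G$, a $2$-group. Both sides are powers of $2$, and therefore
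\begin{equation}\label{eq:X}
 |X|\le B\,|X_\Sigma|.
\end{equation}
By Lemma \ref{lem:herm} applied to $\cA^\Phi$, the number of singular characters, including the trivial one, is
\begin{equation}\label{eq:sing}
 \tfrac12|X|+\eta B,\qquad\text{where }\eta\le n/2B\le\tfrac14.
\end{equation}
One configuration needs a separate argument.

\begin{lemma}\label{lem:delicate}
Suppose that $G$ is proper and not a $2$-group, that $m\ge4$ and that $|X|=2B$. Then for each singular $\eps\ne1$, at most $(\frac34-\eta)f_1$ systems $\Sigma\in\cS_m(G)$ have $X_\Sigma=\{1,\eps\}$.
\end{lemma}

\begin{proof}
Let $p=\frac12(I+v_\eps)$ and $W=Vp$, and let $G'$ be the group induced on $W$ by $\ker\eps$. It is proper. It is not a $2$-group, because $\ker\eps$ embeds in $G'\times G'$. Put $X'=X(G')$ and $B'=B/2$. Then \eqref{eq:X}, \eqref{eq:sing} and Lemma \ref{lem:big} apply to $G'$ and its systems with $m/2$ blocks, with $B'$ and $f_2$ in place of $B$ and $f_1$.

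Let $Z\subseteq X'$ be the group of characters that are trivial on the image of $\Phi$. The eigenvectors $v_\lambda$ of $G'$ with $\lambda\in Z$ form a basis of the centraliser of $\Phi$ in $\End(W)$, and this centraliser is $p\cA^\Phi p$.

We compute this algebra in another way. For $\lambda\in X$, the matrix $v_\lambda$ commutes or anticommutes with $v_\eps$. Let $C$ be the subgroup of $X$, of index at most $2$, for which it commutes. If $\lambda\notin C$, then $pv_\lambda p=0$, and exactly one of $\lambda$ and $\lambda\eps$ is singular. If $\lambda\in C$, then $pv_\lambda p=\frac12(v_\lambda\pm v_{\lambda\eps})$. This matrix is hermitian when $\lambda$ and $\lambda\eps$ are both singular; otherwise neither is singular and the matrix is skew-hermitian. It follows that $C$ has $\frac12|C|+\eta B$ singular elements, that $|Z|=\frac12|C|\ge B'$, and that $Z$ has $\frac12|Z|+\eta B'$ singular elements.

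Suppose that $X_\Sigma=\{1,\eps\}$, and let $\Sigma'$ be the restriction of $\Sigma$ to $W$. Then $\Phi$ is transitive on $\Sigma'$, so $X_{\Sigma'}\cap Z=\id$. By \eqref{eq:X},
\[
 B'|X_{\Sigma'}|\le|Z|\,|X_{\Sigma'}|\le|X'|\le B'|X_{\Sigma'}|.
\]
Thus $|Z|=B'$, and $y'=|X_{\Sigma'}|=|X'|/B'$ does not depend on $\Sigma$.

If $y'=1$, then $m/2\ge4$ and $B'\ge8$. By Lemma \ref{lem:big} there are fewer than $(B'/4+2)f_2\le\frac12B'f_2$ choices for $\Sigma'$.

If $y'\ge2$, then by \eqref{eq:sing} the set $X'\setminus Z$ contains at most $\bigl(\frac12(y'-1)+\frac14-\eta\bigr)B'$ singular characters. Each $X_{\Sigma'}$ contains $y'-1$ of them, and each of them belongs to at most $f_2$ of the groups $X_{\Sigma'}$. So there are at most $(\frac34-\eta)B'f_2$ choices for $\Sigma'$.

Since $\eta\le\frac14$ and $B'f_2<f_1$, the lemma follows in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
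By Lemma \ref{lem:2group} we may suppose that $G$ is not a proper $2$-group. Let $T$ be the number of isolated systems with $m$ blocks. We show that $T<f_0$, and we may assume $T>0$. Let $y$ be the least value of $|X_\Sigma|$ among these systems, and let $\nu$ be the number of isolated systems with two blocks. We claim that
\begin{equation}\label{eq:nu}
 \nu+1\le
 \begin{cases}
 \frac12By+\frac14B&\text{if $G$ is proper,}\\[2pt]
 \frac12By&\text{if $G$ is of complex type.}
 \end{cases}
\end{equation}
The first inequality follows from \eqref{eq:X} and \eqref{eq:sing}.

For the second, take $G\subset\U_n(\C)$. The projections of an isolated system commute with $iI\in E$, so they lie in $M_n(\C)$. If hermitian involutions $v,v'\in\cA_\eps$ both commute with $E$, then $v'=xv$ with $x\in E$ hermitian, whence $v'=\pm v$. Thus the $\nu$ systems belong to distinct sign characters. Their involutions, together with $I$, are linearly independent over $\C$ and lie in $M_n(\C)^\Phi$. By Lemma \ref{lem:dim} this space has dimension at most $n^2y/m=\frac12By$. This proves \eqref{eq:nu}.

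An isolated system $\Sigma$ refines $|X_\Sigma|-1$ isolated systems with two blocks, and each of those has at most $f_1$ isolated refinements with $m$ blocks. Recall also that $f_0\ge(B+1)f_1$.

If $y=1$, then \eqref{eq:nu} and Lemma \ref{lem:big} give
\[
 T<(\tfrac34B-1)f_1+(\tfrac14B+2)f_1=(B+1)f_1\le f_0.
\]
If $y\ge4$, then $T\le\nu f_1/(y-1)<\frac34Bf_1<f_0$. If $y=2$ and $\nu\le B$, then $T\le Bf_1<f_0$.

There remains the case $y=2$ and $\nu>B$. By \eqref{eq:nu} the group $G$ is proper. By \eqref{eq:X} and \eqref{eq:sing} we have $|X|=2B$ and $\nu+1=(1+\eta)B$, with $0<\eta\le\frac14$. If $m=2$, then
\[
 T=\nu\le n^2+\tfrac12n-1<2n^2-n-1=f_0.
\]
If $m\ge4$, give weight $1/(|X_\Sigma|-1)$ to each pair $(\Sigma,\eps)$ with $\Sigma\in\cS_m(G)$ and $1\ne\eps\in X_\Sigma$. The total weight is $T$. A pair has weight $1$ if $|X_\Sigma|=2$, and weight at most $\frac13$ otherwise. By Lemma \ref{lem:delicate}, the pairs with a given $\eps$ have total weight at most $\frac13f_1+\frac23(\frac34-\eta)f_1$. Therefore
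\[
 T\le(1+\eta)\bigl(\tfrac56-\tfrac23\eta\bigr)Bf_1
 \le\bigl(\tfrac56+\tfrac16\eta\bigr)Bf_1<f_0.\qedhere
\]
\end{proof}

\begin{cor}
Let $M(n)$ be the largest number of systems of a finite irreducible quaternionic group of rank at most $n$ that has only finitely many systems. Then
\[
 \log M(n)=\tfrac23(\log n)^2+O(\log n).
\]
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:bound}. For powers of $2$ with $m\le n$, \eqref{eq:ratio} and induction give $f(n,m)\ge m^{3/2}F(n,m)$. For the lower bound take $\cP_{2^h}$ with $h=\lfloor\log n\rfloor$, let $\log m$ be the integer nearest to $2h/3$, and use \eqref{eq:square}.
\end{proof}

\begin{rem}
In ranks $2$, $4$, $8$ and $16$, a group with finitely many systems is therefore monomial with respect to at most $5$, $45$, $765$ and $25\,245$ sets of orthogonal lines, and these numbers are attained. The exact maximum in ranks that are not powers of $2$ is left open.
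\end{rem}

\end{document}
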